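\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theo-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}\begin{document}

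\title{Isomorphisms and derived equivalences of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complex affine Hecke algebra determines its root datum and its parameters, and that its derived category already does so. This holds in all types except $A_1$, $B_2$ and $G_2$, under an explicit condition which allows unequal parameters and roots of unity. In simply-laced types we also find all Morita equivalences and all automorphisms. As applications, we solve outside types $A_1$ and $B_2$ the isomorphism problem for one-parameter algebras, which goes back to a question of Iwahori, and we recover the root datum and the residue cardinality of a split $p$-adic group from its smooth representations. By contrast, the cyclotomic quotients in classical types, being described by quiver Hecke algebras, see only the multiplicative relations between the parameters.
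\end{abstract}

\section{Introduction}

Affine Hecke algebras are deformations of the group algebras of extended affine Weyl groups. They are built from a root datum and a family of parameters. They describe blocks of smooth representations of reductive $p$-adic groups, and the parameters then record the cardinality of the residue field.

Their finite-dimensional quotients remember very little of the parameters. Brundan and Kleshchev \cite{BK} identified the blocks of cyclotomic quotients in type $A$ with cyclotomic quiver Hecke algebras. Poulain d'Andecy and Walker \cite{PW1,PW2}, building on \cite{VV,SVV}, found the analogues in types $B$ and $D$. One consequence drawn in \cite{PW2} is that the cyclotomic quotients of the algebra $\hH(D_n)$ with parameter $q$ depend only on the order of $q^2$. Every finite-dimensional module factors through such a quotient. So one may ask whether the affine algebra itself, or at least its module category or its derived category, depends only on this order.

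\vskip .2cm
Questions of this kind go back to Iwahori, who asked whether an affine Hecke algebra is isomorphic to the group algebra which it deforms, as happens generically for finite Hecke algebras. Xi \cite{Xi} gave a negative answer in type $A_2$. Shoji and Xi \cite{SX} extended it to root systems without factors $A_1$, leaving aside parameters of order $11$ and $13$ in type $E_8$. Yan \cite{Ya} compared two arbitrary values of the parameter in type $A_2$. We know of no such comparison in general type, and of no general result on Morita or derived equivalence.

The main purpose of this paper is to show that affine Hecke algebras are as rigid as they can be. There are five elementary kinds of isomorphisms between them, such as twisting by a character or inverting a parameter, and we call their composites \emph{standard} (Lemma \ref{lem-standard}). We normalise the quadratic relations as $g_i^2=(q_i-q_i^{-1})g_i+1$.

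\begin{theo-intro}
Let $\hH$ be an affine Hecke algebra over $\C$ with no component of type $A_1$, $B_2$ or $G_2$. Assume that:
\begin{itemize}
\item no parameter has square $-1$;
\item in each component of type $B_c$ or $C_c$, the parameter shared by $c-1$ nodes does not have square $1$;
\item in each component of type $F_4$, the squares of the two parameters are equal or are both positive.
\end{itemize}
Let $\hH'$ be an arbitrary affine Hecke algebra over $\C$. Then every derived equivalence between $\hH$ and $\hH'$ acts on the centres as a standard isomorphism does. In particular, the two algebras are derived equivalent if and only if there is a standard isomorphism between them. If $\hH$ is simply laced, every Morita equivalence is induced by a standard isomorphism.
\end{theo-intro}

This is proved in Theorems \ref{thm-main} and \ref{thm-Morita}. It has the following consequences. For a root datum with a component other than $A_1$ and $B_2$, the one-parameter algebras at $q$ and $q'$ are derived equivalent only if $q'^2=q^{\pm2}$, with no restriction on $q$ and $q'$. The Iwahori block of a split $p$-adic group without factors $A_1$, $B_2$, $G_2$ determines the root datum and the residue cardinality. For connected centre and large $p$, so does the whole category of smooth representations. Finally, for $n\geq3$ and $q^2\neq-1$, the algebra $\hH(D_n)$ of \cite{PW2} has exactly $16$ classes of Morita self-equivalences. The case of $GL_2$ is quite different: its category of smooth representations does not depend on the $p$-adic field \cite{Ka}.

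\vskip .2cm
The centre of $\hH$ is the ring of functions on a quotient $\T/W$ of a torus. The difficulty is that $\hH$ is an Azumaya algebra at the general point of the branch locus of $\T\to\T/W$, so that an equivalence has no evident reason to respect the torus. What it does respect is the divisor along which $\hH$ is not Azumaya. This divisor determines a $2$-canonical form, which is the Plancherel density. We show that the valuations along which this form has log discrepancy zero are exactly the monomial ones. This recovers the dominant weights with their order, hence the root datum. The parameters and the map on centres are then found by a computation in ranks $2$ and $3$.

Several of these ideas come from elsewhere. The study of an order through the log pair formed by its centre and its ramification divisor is classical for surfaces, see \cite{CI}. Valuations of log discrepancy zero serve as an intrinsic tropicalisation in \cite{GHK,MN}. A root datum is reconstructed from its ordered monoid of dominant weights in \cite{KLV}. Maps of tori preserving the Plancherel density are the spectral isomorphisms of Opdam \cite{Op2}; there the map of tori is part of the data, while here it has to be produced. The last section follows Fr\"ohlich's method \cite{Fr} for Picard groups of orders. The cases which we leave open are listed in Remark \ref{rem-open}.

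\paragraph{Notation.} All algebras and equivalences are over $\C$. We write $h\sim h'$ when $h$ and $h'$ differ by a non-zero scalar.

\paragraph{Organisation of the paper.} Section \ref{sec-def} contains the definitions and the standard isomorphisms. In Section \ref{sec-div} we describe $\hH$ at the height one primes of its centre. The monomial valuations are characterised in Section \ref{sec-val}. Section \ref{sec-der} treats derived equivalences and the applications, and Section \ref{sec-Mor} treats Morita equivalences and automorphisms.

\section{Affine Hecke algebras and standard isomorphisms}\label{sec-def}

\subsection{Root datum}

We fix a reduced based root datum. It has a lattice $L$ of rank $n\geq1$, roots $R\subset L$, positive roots $R^+$ and simple roots $\alpha_i$, $i\in I$. The roots need not span $L_\Q$. Let $W$ be the Weyl group, $r_i$ the simple reflections, $Q$ the root lattice and $L^+$ the set of dominant weights. We write $\kappa\leq\lambda$ if $\lambda-\kappa\in\sum_i\Q_{\geq0}\alpha_i$.

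A root $\alpha$ is \emph{special} if $\alpha^\vee(L)=2\Z$. Otherwise $\alpha^\vee(L)=\Z$. A special root is a short root in a component of type $B_c$ with $c\geq1$.

Let $A$ be the group algebra of $L$, with basis $X^x$, $x\in L$. It is the ring of functions on $\T=\mathrm{Hom}(L,\C^\times)$. We put $Z=A^W$ and we denote by $F$ and $K$ the fraction fields of $A$ and $Z$. The orbit sums $m_\lambda=\sum_{x\in W\lambda}X^x$, $\lambda\in L^+$, form a basis of $Z$.

\subsection{Affine Hecke algebras}

Choose $q_i,q_i^*\in\C^\times$ depending only on the $W$-orbit of $\alpha_i$, with $q_i^*=q_i$ unless $\alpha_i$ is special. The algebra $\hH$ is generated by $A$ and elements $g_i$, $i\in I$. The relations are the braid relations of $W$, the relations $g_i^2=(q_i-q_i^{-1})g_i+1$, and
\begin{equation}\label{rel}
g_iX^x-X^{r_i(x)}g_i=\Bigl(q_i-q_i^{-1}+\bigl(q_i^*-(q_i^*)^{-1}\bigr)X^{-\alpha_i}\Bigr)\frac{X^x-X^{r_i(x)}}{1-X^{-2\alpha_i}}\ .
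\end{equation}
When all parameters equal $q$ we obtain the \emph{one-parameter algebra} $\hH(q)$.

If $\alpha_i\in2L$, we can halve the roots in its orbit and double their coroots. The new root is special, and (\ref{rel}) is unchanged if we take $q_i^*=1$. We assume from now on that this has been done, so that \emph{all roots are primitive in $L$}.

For a root $\alpha$ conjugate to $\alpha_i$, we define a multiset $\bb_\alpha$ and an element $\delta_\alpha$ by
\[
\begin{array}{lll}
\bb_\alpha=\{q_i^2\}\,, & \delta_\alpha=1-X^{-\alpha} & \text{if $\alpha$ is not special,}\\[0.3em]
\bb_\alpha=\{q_iq_i^*,\,-q_i/q_i^*\}\,,\quad & \delta_\alpha=1-X^{-2\alpha}\quad & \text{if $\alpha$ is special.}
\end{array}
\]
We also set
\[
\nu_\alpha=\prod_{b\in\bb_\alpha}(1-bX^{-\alpha})\,,\qquad \nu=\prod_{\alpha\in R^+}\nu_\alpha\,,\qquad\delta=\prod_{\alpha\in R^+}\delta_\alpha\,,\qquad \partial_i=\delta_{\alpha_i}^{-1}(r_i-1)\ .
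\]
We use the following standard facts \cite[\S3, \S5]{Lu}. The assignment $g_i\mapsto q_i+q_i^{-1}\nu_{\alpha_i}\partial_i$ embeds $\hH$ in $F\rtimes W=\End_K(F)$. The algebra $\hH$ is a free left $A$-module with the usual basis $(g_w)_{w\in W}$, and
\begin{equation}\label{triang}
g_w\ \sim\ \Bigl(\prod_{\alpha\in R^+,\ w^{-1}\alpha\notin R^+}\frac{\nu_\alpha}{\delta_\alpha}\Bigr)\,w\ +\ \text{an $F$-combination of shorter elements of $W$.}
\end{equation}
The centre of $\hH$ is $Z$, and $\hH$ preserves $A\subset F$. Thus $\hH$ is the subalgebra of $F\rtimes W$ generated by $A$ and the elements $\nu_{\alpha_i}\partial_i$. It depends only on the root datum and on $\bb=(\bb_\alpha)$.

\begin{remark}
The algebras $\hH(D_n)$ and $\hH(B_n)$ of \cite{PW2} have $L=\Z^n$ and $\bb_\alpha=\{q^2\}$ for $\alpha=\pm\eps_k\pm\eps_l$. In the second one, the root $2\eps_1$ is replaced by the special root $\eps_1$, with $\bb_{\eps_1}=\{p,-p\}$.\hfill$\triangle$
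\end{remark}

\subsection{Standard isomorphisms}

For $\theta\in\T$, let $t_\theta$ be the automorphism $X^x\mapsto\theta(x)X^x$ of $A$. Note that $\theta$ is fixed by $W$ if and only if $\theta(\alpha)=1$ for non-special roots and $\theta(\alpha)=\pm1$ for special roots. Let $P$ be the set of $\lambda\in L_\Q$ such that $\alpha^\vee(\lambda)\in\alpha^\vee(L)$ for all $\alpha\in R$.

\begin{lemma}\label{lem-standard}
Each of the following maps on $F\rtimes W$ carries $\hH$ onto an affine Hecke algebra.
\begin{itemize}
\item[\rm(S1)] The map induced by an isomorphism of based root data. It transports $\bb$.
\item[\rm(S2)] The map $t_\theta$ for $\theta\in\T^W$, extended by the identity on $W$. It multiplies $\bb_\alpha$ by $\theta(\alpha)$.
\item[\rm(S3)] The map $h\mapsto\gamma^{-1}h\gamma$, where $\gamma=\prod_{\alpha\in C\cap R^+}(1-bX^{-\alpha})$ for a $W$-orbit $C$ of roots and an element $b$ of their multiset. It replaces $b$ by $b^{-1}$.
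\item[\rm(S4)] Conjugation by the longest element $w_S$ of a component $S$ of $R$. It inverts the elements of $\bb_\alpha$ for $\alpha\in S$.
\item[\rm(S5)] Conjugation by $X^\lambda$ for $\lambda\in P$, which fixes $F$ and sends $w$ to $X^{w\lambda-\lambda}w$. It preserves $\bb$.
\end{itemize}
\end{lemma}
\begin{proof}
For (S1), (S2) and (S4), substitute in $\nu_{\alpha_i}\partial_i$; note that $1-bX^{\alpha}$ and $1-b^{-1}X^{-\alpha}$ differ by a unit of $A$. For (S3), the element $\gamma$ commutes with $r_i$ if $\alpha_i\notin C$. If $\alpha_i\in C$, put $h=1-bX^{-\alpha_i}$. Then $\gamma/h$ commutes with $r_i$, so
\[
\gamma^{-1}\nu_{\alpha_i}\partial_i\,\gamma=(\nu_{\alpha_i}/h)\,\bigl(r_i(h)\,\partial_i+\partial_i(h)\bigr)\ ,
\]
and the last term lies in $A$. In (S5), with $k=\alpha_i^\vee(\lambda)$, the image of $\partial_i$ is $X^{-k\alpha_i}\partial_i+(X^{-k\alpha_i}-1)/\delta_{\alpha_i}$, and again the last term lies in $A$.
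\end{proof}

A composite of these maps is called a \emph{standard isomorphism}. So there is a standard isomorphism between two algebras if and only if some isomorphism of based root data matches their multisets $\{b+b^{-1}\mid b\in\bb_\alpha\}$, up to a sign for each orbit of special roots. Applying (S3) to all pairs $(C,b)$, we also see that $\hH$ preserves $\nu A$.

\section{The centre and the ramification divisor}\label{sec-div}

Put $f=\prod_{\alpha\in R}\nu_\alpha\in Z$ and $x_\alpha=X^\alpha+X^{-\alpha}$. Then
\[
f\sim\prod_{\alpha\in R^+}f_\alpha\,,\qquad\text{where}\quad f_\alpha=\prod_{b\in\bb_\alpha}(x_\alpha-b-b^{-1})\ .
\]
We say that the parameters are \emph{regular} if $q_i^2\neq-1$ and $(q_i^*)^2\neq-1$ for all $i$.

Since roots are primitive, the sets $\{X^\alpha=c\}$, for $\alpha\in R^+$ and $c\in\C^\times$, are distinct prime divisors of $\T$. A non-trivial element of $W$ fixing a divisor pointwise is a reflection, and $r_\alpha$ fixes exactly the zero set of $\delta_\alpha$. Hence $\T\to\Spec Z$ is ramified precisely along $\delta=0$, with index $2$, and its different is generated by $\delta$.

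\begin{lemma}\label{lem-primes}
The height one primes of $Z$ containing $f$ correspond to the pairs formed by an orbit of roots $\alpha$ and a value $b+b^{-1}$ with $b\in\bb_\alpha$. We have $\ord_\p f\leq1$ for all height one primes $\p$ if and only if the parameters are regular.
\end{lemma}
\begin{proof}
The first assertion describes the $W$-orbits of components of $\{f=0\}\subset\T$. Along $\{X^\alpha=c\}$, the function $x_\alpha-c-c^{-1}$ vanishes to order $2$ if $c=\pm1$ and to order $1$ otherwise. This order is the ramification index, except when $c=-1$ and $\alpha$ is not special. So a non-special root gives a multiple component if and only if $q_i^2=-1$. A special root gives one if and only if its two values $b+b^{-1}$ coincide. Their difference is $(q_i+q_i^{-1})(q_i^*+(q_i^*)^{-1})$.
\end{proof}

Recall that the hereditary $Z_\p$-orders in $\End_K(F)$ are the stabilisers of chains of lattices in $F$. Every lattice stable under such an order belongs to its chain, and its invertible fractional ideals are the powers of its radical \cite[\S39]{Re}.

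\begin{proposition}\label{prop-local}
Let $\p$ be a height one prime of $Z$ and let $k=\ord_\p f$.
\begin{itemize}
\item[\rm(i)] If $k=0$, then $\hH_\p=\End_{Z_\p}(A_\p)$.
\item[\rm(ii)] If $k=1$, then $\hH_\p$ is the stabiliser of the chain $A_\p\supsetneq\nu A_\p\supsetneq fA_\p$. It is hereditary, with two simple modules.
\item[\rm(iii)] If $k\geq2$, then $\hH_\p$ is not hereditary.
\end{itemize}
\end{proposition}
\begin{proof}
Put $N=|W|$ and $E=\End_{Z_\p}(A_\p)$. If $(e_j)$ is a $Z_\p$-basis of $A_\p$, then $E$ is a free left $A_\p$-module on the dual basis $(e_j^*)$, and $w=\sum_jw(e_j)e_j^*$. The square of $\det(w(e_j))$ is the discriminant, which is the norm of the different. So this determinant is $\delta^{N/2}$ up to a unit. By (\ref{triang}), the determinant of $(g_w)$ with respect to $(w)$ is $(\nu/\delta)^{N/2}$ up to a scalar. The determinant of $(g_w)$ with respect to $(e_j^*)$ is therefore $\nu^{N/2}$ up to a unit. The norm of $\nu$ is $f^{N/2}$, so
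\[
\mathrm{length}_{Z_\p}(E/\hH_\p)=kN^2/4\,,\qquad \mathrm{length}_{Z_\p}(A_\p/\nu A_\p)=kN/2\ .
\]
This gives (i). The stabiliser of a chain from $A_\p$ to $\p A_\p$ with steps of lengths $N_1,\dots,N_s$ has colength $\sum_{j<l}N_jN_l$ in $E$. This is less than $N^2/2$, which gives (iii). If $k=1$, then $\hH_\p$ lies in the stabiliser of the chain in (ii), and both orders have colength $N^2/4$.
\end{proof}

Let $\hH'$ be a second affine Hecke algebra. We use primes for the objects attached to it. By Rickard \cite{Ri}, a derived equivalence between $\hH$ and $\hH'$ provides a tilting complex $M$ over $\hH$ with $\End(M)^{\mathrm{op}}\cong\hH'$, and the action of $Z$ on $M$ identifies $Z$ with $Z'$. We denote this identification by $\phi:Z'\to Z$.

\begin{proposition}\label{prop-div}
If $\hH$ has regular parameters and is derived equivalent to $\hH'$, then $\hH'$ has regular parameters and $\phi(f')$ is $f$ times a unit of $Z$.
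\end{proposition}
\begin{proof}
Let $\p$ have height one. Then $M_\p$ is a tilting complex over the hereditary order $\hH_\p$, with endomorphism ring opposite to $\hH'_\p$. It is a direct sum of shifted modules, each of which is the sum of a projective module and a torsion module. There is no torsion summand, because $\hH'_\p$ is torsion-free. Only one shift occurs, because $K\otimes\hH'_\p$ is simple. So $\hH'_\p$ is Morita equivalent to $\hH_\p$. Proposition \ref{prop-local} now gives $\ord_\p\phi(f')=\ord_\p f\leq1$. We conclude by Lemma \ref{lem-primes} and the normality of $Z$.
\end{proof}

\section{Valuations of the centre}\label{sec-val}

\subsection{The Plancherel form}

A \emph{divisorial valuation} of $F$ or $K$ is a valuation $v=c\ord_D$, where $c\in\Q_{>0}$ and $D$ is a prime divisor on a normal model of the field. For a non-zero rational $k$-canonical form $\eta$, its \emph{log discrepancy} is
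\[
a_\eta(v)=c\Bigl(1+\frac1k\ord_D\eta\Bigr)\ .
\]
We have $a_{h\eta}(v)=a_\eta(v)+v(h)/k$. The divisorial valuations of $K$ are the restrictions of those of $F$, and by the Hurwitz formula $a_\eta$ can be computed in either field if $\eta$ is defined over $K$. A non-zero form $d\log h_1\wedge\dots\wedge d\log h_n$ has at most simple poles, so its log discrepancies are non-negative.

For $\xi\in\mathrm{Hom}(L,\Q)$, put $\deg_\xi(\sum c_xX^x)=\max\{\xi(x)\mid c_x\neq0\}$. If $\xi\neq0$, then $-\deg_\xi$ is a divisorial valuation, and we call it \emph{monomial}. Let $\omega=d\log X^{x_1}\wedge\dots\wedge d\log X^{x_n}$ for a basis $(x_j)$ of $L$. Up to sign it does not depend on the basis. We have
\begin{equation}\label{toric}
a_\omega(v)=0\quad\Longleftrightarrow\quad v\text{ is monomial.}
\end{equation}
Indeed, if $v$ vanishes on all $X^x$, then $\omega$ has no pole along $D$. Otherwise choose the basis so that $v(X^{x_j})=0$ for $j\geq2$. The residue of $\omega$ along $D$ is non-zero exactly when the residues of these $n-1$ functions are algebraically independent, that is, when $v$ is monomial.

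We now set
\[
\mu=\prod_{\alpha\in R}\frac{\delta_\alpha}{\nu_\alpha}\,,\qquad\Omega=\mu\,\omega^{\otimes2}\ .
\]
The form $\Omega$ is $W$-invariant, so it is defined over $K$. The numerator of $\mu$ vanishes to order $2$ along each ramification divisor. By the Hurwitz formula,
\begin{equation}\label{divOmega}
\text{the divisor of $\Omega$ on $\Spec Z$ is $-\mathrm{div}(f)$.}
\end{equation}

\subsection{Moderate parameters}

A \emph{parabolic subsystem} is the intersection $S$ of $R$ with a subspace of $L_\Q$. Write each $\nu_\alpha$ and each $\delta_\alpha$ as a product of factors $1-cX^{-\alpha}$. For $t\in\T$, let $i_S(t)$ be the number of factors of $\prod_{\alpha\in S}\nu_\alpha$ vanishing at $t$, minus the number of factors of $\prod_{\alpha\in S}\delta_\alpha$ vanishing at $t$.

\begin{definition}
The parameters are \emph{moderate} if they are regular and $i_S(t)<2\rk S$ for every non-empty parabolic subsystem $S$ and every $t\in\T$.
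\end{definition}

\begin{proposition}\label{prop-moderate}
Assume that the parameters are regular, and that in each component of type $F_4$ or $G_2$ the numbers $q_i^2$ are all equal or all positive. Then the parameters are moderate.
\end{proposition}
\begin{proof}
We may assume that $S$ is irreducible, of rank $c$. For positive parameters, Opdam proved that $i_S(t)\leq c$ \cite[Theorem 6.1]{Op1}. We use this only for $F_4$ and $G_2$. Two cases remain.

\paragraph{Equal parameters.} Suppose that $\bb_\alpha=\{u\}$ for all $\alpha\in S$. If $u=1$, then $i_S(t)=0$. So let $u^2\neq1$. We use an argument of Richardson and Vinberg \cite{Vi}. Let $\s$ be the simple Lie algebra with root system $S$, and let $\s_z$ be the eigenspace of $t$ for the eigenvalue $z$. Then $i_S(t)=\dim\s_u-\dim\s_1+c$.

For $x\in\s_u$ we have $[\s,x]\cap\s_u=[\s_1,x]$. So every adjoint orbit meets $\s_u$ in dimension at most $\dim\s_1$. The same holds for every fibre of the adjoint quotient, since a fibre is a finite union of orbits \cite{Ko}. Among the $c$ basic invariants, the quadratic one vanishes on $\s_u$ because $u^2\neq1$. Hence $\dim\s_u\leq\dim\s_1+c-1$, as required.

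\paragraph{Types $B_c$ and $C_c$, $c\geq1$.} Let $u\neq-1$ be the element of $\bb_\alpha$ for $\alpha=\pm\eps_k\pm\eps_l$, with $u=1$ if $c=1$. The other roots contribute to $\mu$ the product of the functions
\[
\frac{1-X^{-2\beta}}{(1-bX^{-\beta})(1-b^*X^{-\beta})}\,,\qquad\beta=\pm\eps_k\,,
\]
for suitable $b,b^*$. For non-special short roots we have $b^*=-1$, and in type $C_c$ we have $b^*=-b$. In all cases regularity gives $b^*\neq b^{\pm1}$.

Extend $t$ from the root lattice of $S$ to $\bigoplus_k\Z\eps_k$. Let $j(y)$ be the multiplicity of $y$ among the $2c$ numbers $t(\pm\eps_k)$. If $u=1$, then $i_S(t)\leq j(b)+j(b^*)-j(1)-j(-1)\leq c$. So let $u^2\neq1$. The number of roots $\pm\eps_k\pm\eps_l$ on which $t$ takes the value $z$ is
\[
\frac12\Bigl(\sum_yj(y)j(zy)-2c\,\delta_{z,1}-\sum_{y^2=z}j(y)\Bigr)\ ,
\]
where $\delta_{z,1}$ is the Kronecker symbol. It follows that
\[
i_S(t)=c-\frac14\sum_y\bigl(j(y)-j(uy)\bigr)^2-\frac12\sum_{y^2=u}j(y)+\Bigl[j(b)+j(b^*)-\frac{j(1)+j(-1)}2\Bigr]\ .
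\]
Let $Y=\{b,b^{-1},b^*,(b^*)^{-1}\}$. The square bracket is at most $\frac12\sum_{y\in Y}j(y)\leq c$, so $i_S(t)\leq2c$.

Suppose that equality holds. Then the support of $j$ lies in $Y$, is stable under multiplication by $u$, and contains no square root of $u$. Having at most four elements, it is a single coset of $\langle u\rangle$, and $u$ has order $3$ or $4$. The support is stable under inversion, so the squares of its elements form a coset of $\langle u^2\rangle$ in $\langle u\rangle$. This coset does not contain $u$. So $u$ has order $4$ and the support is $\{\pm1,\pm\sqrt{-1}\}$. This set is not contained in $Y$, a contradiction.
\end{proof}

\subsection{Characterisation of the monomial valuations}

\begin{proposition}\label{prop-skeleton}
Assume that the parameters are regular.
\begin{itemize}
\item[\rm(i)] If they are moderate, then $a_\Omega(v)\geq0$ for every divisorial valuation $v$ of $F$, with equality if and only if $v$ is monomial.
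\item[\rm(ii)] If they are not moderate, there is a divisorial valuation $v$, non-negative on $A$, with $a_\Omega(v)\leq0$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) For $s>0$, let $L_s$ be the set of $x\in L$ such that $v(X^x-c)\geq s$ for some $c\in\C^\times$. It is a subgroup, and $x\mapsto c$ is a character of it, which we extend to an element $t_s\in\T$. The subgroup $L_s$ is saturated. Indeed $X^{kx}-c$ is a product of $k$ factors $X^x-c_j$ with distinct $c_j$, and at most one of them has positive valuation. The subgroups $L_s$ decrease with $s$ and are zero for large $s$. Let $S_s=R\cap L_s$, a parabolic subsystem.

If $v(X^\alpha)\neq0$, all factors $1-cX^{-\alpha}$ have the same valuation, so $v(\delta_\alpha/\nu_\alpha)=0$. If $v(X^\alpha)=0$, such a factor has non-negative valuation, and this valuation is at least $s$ if and only if $\alpha\in S_s$ and the factor vanishes at $t_s$. Therefore
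\[
v(\mu)=-\int_0^\infty i_{S_s}(t_s)\,ds\ .
\]
Choose a basis $(x_j)$ of $L$ which contains a basis of each $L_s$. If $x_j$ lies in some $L_s$, put $h_j=X^{x_j}-t_s(x_j)$. Otherwise put $h_j=X^{x_j}$. Then $\omega=\prod_j(h_j/X^{x_j})\cdot d\log h_1\wedge\dots\wedge d\log h_n$, so
\[
a_\omega(v)\geq\sum_jv(h_j/X^{x_j})=\int_0^\infty\rk L_s\,ds\ .
\]
We obtain
\[
a_\Omega(v)=a_\omega(v)+\frac12v(\mu)\geq\int_0^\infty\Bigl(\rk L_s-\frac12\,i_{S_s}(t_s)\Bigr)ds\ .
\]
The integrand is positive whenever $L_s\neq0$. So $a_\Omega(v)>0$ unless all $L_s$ are zero. If they are all zero, as happens for monomial $v$, then $v(\mu)=0$ and $a_\Omega(v)=a_\omega(v)$. We conclude by (\ref{toric}).

(ii) Suppose that $i_S(t)\geq2\rk S$. Let $v$ be the order of vanishing along the coset of points which agree with $t$ on $L\cap\Q S$. Then $a_\omega(v)=\rk S$ and $v(\mu)=-i_S(t)$.
\end{proof}

\section{Derived equivalences of affine Hecke algebras}\label{sec-der}

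In Subsections \ref{sub-tri} and \ref{sub-rank} we assume that $\hH$ has moderate parameters and is derived equivalent to $\hH'$. We keep the isomorphism $\phi:Z'\to Z$.

\subsection{Triangular automorphisms of the centre}\label{sub-tri}

On $Z$, the function $\deg_\xi$ depends only on the orbit $W\xi$. For dominant $\xi$ we have
\begin{equation}\label{deg}
\deg_\xi\Bigl(\sum_\lambda c_\lambda m_\lambda\Bigr)=\max\{\xi(\lambda)\mid c_\lambda\neq0\}\ .
\end{equation}
An automorphism $\psi$ of $Z$ is \emph{triangular} if it preserves all the functions $\deg_\xi$. By (\ref{deg}), this means that
\[
\psi(m_\lambda)=\theta(\lambda)m_\lambda+\sum_{\kappa<\lambda}c_{\lambda\kappa}m_\kappa\qquad(\lambda\in L^+)\,,
\]
with $\theta(\lambda)\neq0$. The function $\theta$ is multiplicative, so it extends to an element of $\T$. We call it the \emph{leading character} of $\psi$.

\begin{proposition}\label{prop-datum}
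The algebra $\hH'$ has moderate parameters. There is an isomorphism between the two based root data under which $\phi$ becomes a triangular automorphism of $Z$, and then $\phi(f')\sim f$.
\end{proposition}
\begin{proof}
We identify $K'$ with $K$ by $\phi$. By Proposition \ref{prop-div} and (\ref{divOmega}), we have $\Omega'=h\,\Omega$ for a unit $h$ of $Z$. A divisorial valuation $v$ which is non-negative on $Z$ is not monomial, by (\ref{deg}), and satisfies $v(h)=0$. So $a_{\Omega'}(v)=a_\Omega(v)>0$, and $\hH'$ is moderate by Proposition \ref{prop-skeleton}(ii).

We have $h\sim X^x$ for some $x\in L^W$. If $x\neq0$, some monomial valuation is negative on $h$, and it has $a_{\Omega'}<0$. This contradicts Proposition \ref{prop-skeleton}(i) for $\hH'$. So $h$ is a scalar, and the monomial valuations of the two algebras are the same on $K$. In other words, there is a bijection $\xi\mapsto\xi'$ between the dominant elements of $\mathrm{Hom}(L,\Q)$ and of $\mathrm{Hom}(L',\Q)$ with $\deg_\xi\circ\,\phi=\deg_{\xi'}$.

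Write $\phi(m'_\lambda)=\sum a_{\lambda\kappa}m_\kappa$ and $\phi^{-1}(m_\kappa)=\sum b_{\kappa\lambda}m'_\lambda$. For each $\lambda$ there is a $\kappa$ with $a_{\lambda\kappa}b_{\kappa\lambda}\neq0$. By (\ref{deg}), $\xi(\kappa)\leq\xi'(\lambda)\leq\xi(\kappa)$ for all dominant $\xi$. These equalities determine $\kappa=\sigma(\lambda)$. By symmetry $\sigma$ is a bijection $L'^+\to L^+$, and it is additive. It extends to an isomorphism $\sigma:L'\to L$, and $\xi'=\xi\circ\sigma$.

Since the transpose of $\sigma$ matches the dominant cones, $\sigma$ matches the cones spanned by the simple roots. Roots being primitive, $\sigma$ matches the simple roots. Since $\sigma(L'^+)=L^+$, it also matches the simple coroots up to positive scalars. The coroot $\alpha_i^\vee$ is the only simple coroot which is positive on $\alpha_i$, and its value there is $2$. So $\sigma$ is an isomorphism of based root data, and it makes $\phi$ triangular.

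Finally $\phi(f')\sim X^xf$ for some $x\in L^W$. The elements $f$ and $f'$ have the same highest weight, so $x=0$.
\end{proof}

From now on we identify the two root data, and we denote by $\theta$ the leading character of $\phi$.

\begin{lemma}\label{lem-unip}
A triangular automorphism $\psi$ with trivial leading character and with $\psi(f)\sim f$ is the identity.
\end{lemma}
\begin{proof}
Only finitely many dominant weights lie below a given one. So $\partial=\log\psi$ is a locally nilpotent derivation of $Z$, and $\partial f=0$. Suppose that $\partial\neq0$. Choose $y\in Z$ with $\partial y\neq0$ and $\partial^2y=0$. Let $K_0$ be the fraction field of $\ker\partial$. Then inverting the non-zero elements of $\ker\partial$ in $Z$ gives the polynomial ring $K_0[y]$, and $f\in K_0$.

Write $\Omega=g\,(dy\wedge\eta)^{\otimes2}$, where $g\in K_0(y)$ and $\eta$ is a non-zero form of top degree on $K_0$. By (\ref{divOmega}), $g$ has neither zero nor pole at any prime of $K_0[y]$. So $g\in K_0$. The valuation at $y=\infty$ then has $a_\Omega=-1$, which contradicts Proposition \ref{prop-skeleton}(i).
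\end{proof}

If $z\in\T$ is trivial on $Q$, then $t_z$ is triangular and fixes $f$ and $f'$. Lemma \ref{lem-unip} applies to $\phi\, t_z\,\phi^{-1}t_z^{-1}$, so $\phi$ commutes with $t_z$. Thus only weights $\kappa\in\lambda+Q$ occur in $\phi(m_\lambda)$.

For $J\subset I$, let $R_J$, $W_J$, $Q_J$ be the corresponding roots, Weyl group and root lattice. Let $m^J_\lambda$ be the $W_J$-orbit sums and $f_J=\prod_{\alpha\in R_J}\nu_\alpha$.

\begin{lemma}\label{lem-Levi}
There is a unique automorphism $\phi_J$ of $A^{W_J}$ such that, for $\lambda\in L^+$,
\[
\phi(m_\lambda)=\sum_\kappa a_{\lambda\kappa}m_\kappa\qquad\Longrightarrow\qquad\phi_J(m^J_\lambda)=\sum_{\kappa\in\lambda+Q_J}a_{\lambda\kappa}m^J_\kappa\ .
\]
It is triangular for $R_J$ with leading character $\theta$, it preserves the grading by $L/Q_J$, and $\phi_J(f'_J)\sim f_J$. For $J'\subset J$, the same construction applied to $\phi_J$ gives $\phi_{J'}$.
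\end{lemma}
\begin{proof}
Choose $\xi$ which vanishes on $\alpha_j$ for $j\in J$ and is positive on the other simple roots. The part of $m_\lambda$ of top degree for $\deg_\xi$ is $m^J_\lambda$. So the associated graded algebra of $Z$ is the span of the $m^J_\lambda$ with $\lambda\in L^+$, and $\phi$ acts on it by the stated formula. If $\lambda\in L^+$ is fixed by $W_J$, there is no smaller dominant weight in $\lambda+Q_J$, so $X^\lambda$ is sent to $\theta(\lambda)X^\lambda$. Inverting these monomials gives $A^{W_J}$ and $\phi_J$. The top parts of $f$ and $f'$ are, up to scalars, $f_J$ and $f'_J$ times one and the same such monomial. The other assertions follow from the formula.
\end{proof}

\subsection{Root systems of rank at most three}\label{sub-rank}

Let $J=\{i\}$ with $\alpha_i$ not special, and choose $\lambda\in L$ with $\alpha_i^\vee(\lambda)=1$. Then $m=X^\lambda+X^{\lambda-\alpha_i}$ satisfies $\phi_{\{i\}}(m)=\theta(\lambda)m$. Since $x_{\alpha_i}+2=X^{\alpha_i-2\lambda}m^2$, we obtain
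\begin{equation}\label{rank1}
\phi_{\{i\}}(x_{\alpha_i}+2)=\theta(\alpha_i)\,(x_{\alpha_i}+2)\qquad\text{if $\alpha_i$ is not special.}
\end{equation}

\begin{lemma}\label{lem-rank}
Let $J\subset I$ be of type $A_2$, $B_3$ or $C_3$. Let $q$ and $q'$ be the parameters of $\hH$ and $\hH'$ on the simple edge of $J$.
\begin{itemize}
\item[\rm(a)] In type $A_2$, the character $\theta$ is trivial on $Q_J$, and $q'^2=q^{\pm2}$.
\item[\rm(b)] In type $B_3$ or $C_3$, assume that $q^2\neq1$. Then $\theta$ takes the values $\pm1$ on $Q_J$, and $\phi_J$ agrees with $t_\theta$ on $\C[Q_J]^{W_J}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda\supset Q_J$ be the weight lattice in case (a), and $\bigoplus_{k=1}^3\Z\eps_k$ in case (b). Then $\C[\Lambda]^{W_J}$ is a polynomial ring. The spectrum of $\C[Q_J]^{W_J}$ is the quotient of this affine space by a linear group of order at most $3$ acting freely in codimension one. So the affine space, with a closed subset of codimension at least two removed, is the universal cover of the smooth locus. Hence the restriction of $\phi_J$ to $\C[Q_J]^{W_J}$ lifts to an automorphism of $\C[\Lambda]^{W_J}$. Taking norms shows that the lift preserves every $\deg_\xi$. So it is triangular, and we still call its leading character $\theta$. The corresponding map of affine space sends $\{f_J=0\}$ onto $\{f'_J=0\}$.

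Put $\tau=q+q^{-1}$ and $\tau'=q'+q'^{-1}$. Both are non-zero. For a root $\alpha$ on the simple edge, the image of $\{X^\alpha=q^2\}$ in affine space is normalised by the quotient of this divisor by the stabiliser of $\alpha$ in $W_J$. An isomorphism between two such images lifts to their normalisations.

\paragraph{Type $A_2$.} Let $e_1,e_2$ be the fundamental orbit sums. Triangularity gives $\phi_J(e_k)=u_ke_k+\text{constant}$. The curve $f_J=0$ is normalised by the points $(qz,q^{-1}z,z^{-2})$ of the torus of $SL_3$, for $z\in\C^\times$. On it,
\[
e_1=\tau z+z^{-2}\,,\qquad e_2=z^2+\tau z^{-1}\ .
\]
Comparing the orders of the poles of $e_1$, we see that the lifted isomorphism is $z'=\gamma z$ for some $\gamma$. Comparing coefficients gives
\[
u_1=\gamma^{-2}\,,\qquad u_2=\gamma^2\,,\qquad \tau'/\tau=\gamma^{-3}=\gamma^3\ .
\]
So $\gamma^6=1$ and $\tau'=\pm\tau$, that is, $q'^2=q^{\pm2}$. The values of $\theta$ on the simple roots are $u_1^2/u_2=\gamma^{-6}$ and $u_2^2/u_1=\gamma^6$.

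\paragraph{Types $B_3$ and $C_3$.} Let $e_1,e_2,e_3$ be the elementary symmetric functions of $X^{\eps_k}+X^{-\eps_k}$, $k=1,2,3$. Triangularity says that $\phi_J(e_k)$ is $u_ke_k$ plus a linear combination of $1,e_1,\dots,e_{k-1}$. The set $f_J=0$ is a union of planes and of one other surface. This surface is the image of the points $(qz,q^{-1}z,t)$. It is normalised by the plane with coordinates $y=z+z^{-1}$ and $x=t+t^{-1}$, on which
\begin{equation}\label{surface}
e_1=\tau y+x\,,\qquad e_2=y^2+\tau xy+\tau^2-4\,,\qquad e_3=x\,(y^2+\tau^2-4)\ .
\end{equation}
The functions $1,e_1,e_2,e_3$ are linearly independent there. In particular the surface is not a plane, so it is sent to the corresponding surface for $q'$. We obtain polynomials $x',y'$ in $x,y$ such that the expressions $e'_k$ given by (\ref{surface}) for $\tau',x',y'$ satisfy
\[
e'_k-u_ke_k\in\mathrm{span}(1,e_1,\dots,e_{k-1})\ .
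\]
Now $x'$ is a root of $T^3-e'_1T^2+e'_2T-e'_3$ and $e'_k$ has degree $k$. So $x'$ has degree at most $1$, and so has $y'=(e'_1-x')/\tau'$. The cubic part of $e'_3$ is $u_3xy^2$. By unique factorisation, $x'=ax+a_0$ and $y'=by+b_0$ with $ab\neq0$.

The top parts of $e'_1$ and $e'_2$ give $\tau'b=\tau a$ and $\tau'a=\tau b$, so $b=\pm a$. Changing the signs of $q'$ and $y'$ if necessary, we may assume that $b=a$ and $\tau'=\tau$. Then $u_k=a^k$. The linear part of $e'_2$ must be proportional to $\tau y+x$, and the quadratic part of $e'_3$ must be proportional to $y^2+\tau xy$. This gives
\[
2b_0+\tau a_0=\tau^2b_0\qquad\text{and}\qquad 2b_0=\tau a_0\ .
\]
Since $\tau^2\neq4$, we get $a_0=b_0=0$. Then $e'_3-a^3e_3=(a-a^3)(\tau^2-4)x$, which lies in $\mathrm{span}(1,e_1,e_2)$ only if $a=\pm1$. So $e'_k=a^ke_k$, and by linear independence $\phi_J(e_k)=a^ke_k$. This is the action of $t_\theta$, where $\theta(\eps_k)=a$ for all $k$.
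\end{proof}

\subsection{The rigidity theorem}

We call $\hH$ \emph{admissible} if its parameters are moderate, if $R$ has no component of type $A_1$, $B_2$ or $G_2$, and if $q_i^2\neq1$ on the simple edges of each component of type $B_c$ or $C_c$. By Proposition \ref{prop-moderate}, the algebras in the theorem of the introduction are admissible.

\begin{theorem}\label{thm-main}
Let $\hH$ be admissible, and let $\hH'$ be any affine Hecke algebra. The isomorphism $Z'\to Z$ induced by a derived equivalence is the restriction of a standard isomorphism $\hH'\to\hH$.
\end{theorem}
\begin{proof}
We use Proposition \ref{prop-datum} to identify the root data. We claim that for every $i\in I$,
\begin{equation}\label{claim}
\phi_{\{i\}}(x_{\alpha_i})=\theta(\alpha_i)\,x_{\alpha_i}\,,\qquad\text{with $\theta(\alpha_i)=\pm1$, and $\theta(\alpha_i)=1$ if $\alpha_i$ is not special.}
\end{equation}
If $i$ lies on a simple edge, then $\alpha_i$ is not special, and (\ref{claim}) follows from Lemma \ref{lem-rank}(a) and (\ref{rank1}). Otherwise $i$ is the end node of a subdiagram $J$ of type $B_3$ or $C_3$. By Lemma \ref{lem-rank}(b) and the last assertion of Lemma \ref{lem-Levi}, we have $\phi_{\{i\}}(x_{\alpha_i})=\theta(\alpha_i)x_{\alpha_i}$ and $\theta(\alpha_i)=\pm1$. If $\alpha_i$ is not special, comparison with (\ref{rank1}) gives $\theta(\alpha_i)=1$. This proves the claim.

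In particular $\theta\in\T^W$. From (\ref{claim}) and $\phi_{\{i\}}(f'_{\alpha_i})\sim f_{\alpha_i}$, we see that $\bb_{\alpha_i}$ is obtained from $\theta(\alpha_i)\bb'_{\alpha_i}$ by inverting some elements. So $t_\theta$, followed by maps of kind (S3), is a standard isomorphism $\hH'\to\hH$. It acts on $Z$ by $t_\theta$, and $t_\theta(f')\sim f$. Lemma \ref{lem-unip} applied to $\phi\,t_\theta^{-1}$ shows that $\phi=t_\theta$.
\end{proof}

For one-parameter algebras we can also include type $G_2$ and all values of the parameter.

\begin{corollary}\label{cor-one}
Fix a root datum with at least one component not of type $A_1$ or $B_2$, and let $q,q'\in\C^\times$. Then $\hH(q)$ and $\hH(q')$ are derived equivalent if and only if they are isomorphic, if and only if $q'^2=q^{\pm2}$.
\end{corollary}
\begin{proof}
If $q'^2=q^{\pm2}$, maps of kind (S3) give an isomorphism. Conversely, assume that the algebras are derived equivalent. By Proposition \ref{prop-div}, $q^2=-1$ if and only if $q'^2=-1$. Otherwise the parameters are moderate and the results above apply. If the diagram has a simple edge, we conclude by Lemma \ref{lem-rank}(a).

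If not, there is a subset $J$ of type $G_2$. We use the torus of $SL_3$, with coordinates $t_1,t_2,t_3$. The ring $\C[Q_J]^{W_J}$ is a polynomial ring. The orbit sum $e=\sum_k(t_k+t_k^{-1})$ of the short roots satisfies $\phi_J(e)=ue+\text{constant}$. The element $f_J$ has two irreducible factors, coming from the long and the short roots. Their highest weights are different, so $\phi_J$ does not exchange them.

The curve of the long roots is the image of the points $(qz,q^{-1}z,z^{-2})$. It is normalised by the line with coordinate $y=z+z^{-1}$. With $\tau=q+q^{-1}$, we have $e=y^2+\tau y-2$ on this line, and the factor of the short roots restricts to
\[
\prod_k(t_k+t_k^{-1}-q^2-q^{-2})\ \sim\ (y-\tau^3+3\tau)(y-\tau)^2(y+\tau)\ .
\]
The induced isomorphism of lines preserves the critical point of $e$, so it is a homothety in the coordinate $(2y+\tau)/\tau$. Its ratio $\gamma$ takes the multiset of zeros $\{2\tau^2-5,3,3,-1\}$ to $\{2\tau'^2-5,3,3,-1\}$. If $\gamma\neq1$, then $3\gamma$ is a repeated element different from $3$. So $\gamma=-1/3$ and the second multiset is $\{3,3,-1,-1\}$, which does not contain $-\gamma$. Hence $\gamma=1$ and $\tau'^2=\tau^2$.
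\end{proof}

\begin{corollary}\label{cor-padic}
Let $G$ and $G'$ be split connected reductive groups over $p$-adic fields, possibly for different primes. Assume that they are not tori and have no factor of type $A_1$, $B_2$ or $G_2$. In each of the following cases, their root data are isomorphic and the two residue fields have the same cardinality.
\begin{itemize}
\item[\rm(a)] Their Iwahori blocks are derived equivalent.
\item[\rm(b)] Their categories of smooth complex representations are equivalent, both groups have connected centre, and for each of them the residue characteristic does not divide the order of the Weyl group.
\end{itemize}
\end{corollary}
\begin{proof}
(a) The Iwahori block is the module category of the one-parameter algebra of the dual root datum, where $q^2$ is the residue cardinality \cite{Bo}. This algebra is admissible, so Theorem \ref{thm-main} gives a standard isomorphism. A simple edge shows that the residue cardinalities agree. The roots which were halved in Section \ref{sec-def} are the special roots whose multiset has no element of absolute value $1$, and standard isomorphisms preserve this property. So the original root data are isomorphic.

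(b) An equivalence matches the Bernstein blocks. The principal series blocks are those whose centre has the largest Krull dimension \cite{Be}, so they are matched among themselves. Under our hypotheses, Roche \cite[\S8]{Ro} showed that each principal series block of $G'$ is the module category of a one-parameter algebra. Its parameter is that of the Iwahori block of $G'$, and its root datum is obtained from the dual root datum of $G'$ by passing to a subsystem of roots. As in (a), the dual root datum of $G$ is isomorphic to one of these, and the residue cardinalities agree. By symmetry $G$ and $G'$ have the same number of roots, so the subsystem is the whole root system.
\end{proof}

\section{Morita equivalences and automorphisms}\label{sec-Mor}

Let $\Pic(\hH)$ be the group of classes of invertible bimodules, that is, of Morita self-equivalences. It contains the group $\Out(\hH)$ of automorphisms modulo inner ones. Let $\Pic_Z(\hH)$ be the subgroup acting trivially on $Z$, and let $\Pi$ be the set of height one primes containing $f$.

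For a component $S$ of $R$, put $\nu_S=\prod_{\alpha\in S\cap R^+}\nu_\alpha$. By (S3) and (S4), conjugation by $\nu_Sw_S$ is a standard automorphism $\iota_S$ of $\hH$. It is a form of the Iwahori--Matsumoto involution.

\begin{proposition}\label{prop-Pic}
Assume that the parameters are regular. There is an exact sequence
\[
0\longrightarrow P/(L+L_\Q^W)\longrightarrow\Pic_Z(\hH)\stackrel{\epsilon}{\longrightarrow}(\Z/2\Z)^\Pi\ ,
\]
in which the first map is given by {\rm(S5)}. The element $\epsilon(\iota_S)$ is the indicator function of the primes coming from $S$.
\end{proposition}
\begin{proof}
Let $M$ be an invertible bimodule on which $Z$ acts centrally. By the Skolem--Noether theorem, $M$ is isomorphic to a two-sided fractional ideal in $\End_K(F)$, unique up to $K^\times$. It is projective over $\hH$, hence reflexive over $Z$, so it is determined by its localisations at height one primes. By Proposition \ref{prop-local}, each $M_\p$ is a power of the radical of $\hH_\p$. The radical is $\p\hH_\p$ if $\p\notin\Pi$, and its square is $\p\hH_\p$ if $\p\in\Pi$. We let $\epsilon(M)$ record the parities of the exponents at the primes of $\Pi$. The ideal $\nu_Sw_S\hH$ sends $A$ to $\nu_SA$, so Proposition \ref{prop-local}(ii) gives the value of $\epsilon(\iota_S)$. The automorphisms (S5) fix $A$ pointwise, so their ideals are generated by elements of $F$, and these are $X^\lambda$ times a $W$-invariant function. They lie in the kernel of $\epsilon$, because such a generator has even order along each ramification divisor and has the same order along conjugate divisors.

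Conversely, suppose that $\epsilon(M)=0$, so that $M_\p=\p^{k_\p}\hH_\p$ for all $\p$. Since $A$ is factorial, the pull-back of $\sum k_\p\p$ to $\T$ is the divisor of some $h\in F$, and $M=h\hH$. Each $w(h)/h$ is a unit of $A$. As $H^1(W,L_\Q)=0$, we can write
\[
w(h)/h=\chi(w)X^{w\lambda-\lambda}
\]
for some $\lambda\in L_\Q$ and some character $\chi$ of $W$. We have $\alpha_i^\vee(\lambda)\in\Z$ because $\alpha_i$ is primitive. Along a component of $\{\delta_{\alpha_i}=0\}$, the function $h$ is an element of $K$ times a unit, so $r_i(h)/h$ restricts to $1$. The component $X^{\alpha_i}=1$ gives $\chi(r_i)=1$. If $\alpha_i$ is special, the component $X^{\alpha_i}=-1$ shows that $\alpha_i^\vee(\lambda)$ is even. So $\lambda\in P$, and conjugation by $h$ is the automorphism (S5).

Finally, if this automorphism is conjugation by a unit of $\hH$, that unit centralises $A$. So it lies in $\hH\cap F=A$ and is a scalar multiple of some $X^x$. Thus the automorphism is inner exactly when $\lambda\in L+L_\Q^W$.
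\end{proof}

\begin{theorem}\label{thm-Morita}
Let $\hH$ be admissible. The classes of standard automorphisms form a subgroup of finite index in $\Pic(\hH)$, and $\Pic(\hH)$ is finite if $R$ spans $L_\Q$.

If $R$ is simply laced, every Morita equivalence between $\hH$ and an affine Hecke algebra is induced by a standard isomorphism. In particular, every isomorphism is then standard up to an inner automorphism, and $\Pic(\hH)=\Out(\hH)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm-main}, every Morita equivalence is the composite of a standard isomorphism and an element of $\Pic_Z(\hH)$. By Proposition \ref{prop-Pic}, the kernel of $\epsilon$ is finite and consists of standard classes, and it has finite index in $\Pic_Z(\hH)$. If $R$ spans $L_\Q$, then $\T^W$ and the automorphism group of the based root datum are finite, so $\Pic(\hH)$ is finite. If $R$ is simply laced, Lemma \ref{lem-primes} shows that $\Pi$ has one element for each component of $R$. The elements $\epsilon(\iota_S)$ then generate $(\Z/2\Z)^\Pi$, so all of $\Pic_Z(\hH)$ is standard.
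\end{proof}

\begin{corollary}
Let $n\geq3$ and $q^2\neq-1$. Then $\Pic(\hH(D_n))=\Out(\hH(D_n))$ has order $16$. Every $\Z$-grading of $\hH(D_n)$ places the centre in degree $0$.
\end{corollary}
\begin{proof}
For $L=\Z^n$, the automorphism group of the based root datum and the group $\T^W$ both have order $2$, and they generate a group of order $4$ acting on $Z$. The groups $P/L$ and $(\Z/2\Z)^\Pi$ also have order $2$, so $\Pic_Z$ has order $4$. A grading defines an action of the divisible group $\C^\times$ on $Z$ through a finite group, and such an action is trivial.
\end{proof}

Thus neither the gradings of the cyclotomic quotients of $\hH(D_n)$ found in \cite{PW2}, nor the fact that these quotients depend only on the order of $q^2$, extends to the affine algebra.

\begin{remark}\label{rem-open}
Some of the hypotheses of Theorem \ref{thm-main} are necessary. In type $A_1$ with $L=Q$ and regular parameters, $\hH$ is the free product of two copies of $\C\times\C$, whatever the parameters are. In type $B_c$ with special short roots and $q_i^2=1$ on the simple edges, $\hH$ is the wreath product of this algebra with the symmetric group, so it forgets the other two parameters.

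We have not decided the following cases. In type $B_2$, and in type $G_2$ beyond Corollary \ref{cor-one}, Proposition \ref{prop-datum} determines the root datum for moderate parameters, but we do not determine the parameters. We do not treat non-regular parameters beyond Corollary \ref{cor-one}, nor all complex unequal parameters in type $F_4$, nor fields of positive characteristic. Outside the simply-laced types, $\Pic(\hH)$ is determined only up to finite index.\hfill$\triangle$
\end{remark}

\end{document}
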